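\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Continuum many classes of $\I$-spaces in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

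\begin{abstract}
To every uniform hypergraph $H$ on $\omega$ we attach a tall $F_\sigma$ ideal $\I_H$. We prove in ZFC that, for an arbitrary ideal $\J$, some Mr\'owka space is an $\I_H$-space and not a $\J$-space if and only if $\J$ is not below $\I_H$ in the Kat\v{e}tov order. Earlier criteria of this kind rely on the continuum hypothesis or Martin's axiom. There are two applications, both in ZFC.
\begin{enumerate}
\item The classes of compact Hausdorff $\I$-spaces, for tall $F_\sigma$ ideals $\I$, contain a copy of $(\cP(\omega),\subseteq)$ under inclusion. In particular, continuum many of them are pairwise incomparable.
\item The criterion holds for the eventually different ideal $\ED$. In particular, there is a mad family whose ideal is not Kat\v{e}tov below $\ED$.
\end{enumerate}
\end{abstract}

\maketitle

This paper concerns forms of sequential compactness in which the convergent subsequence is required to have a large set of indices. Kojman \cite{KojW,KojH} introduced the first of them, the van der Waerden and Hindman spaces. The main problem since then has been to tell such properties apart.

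All ideals are proper ideals on countable sets and contain the finite sets. Sets outside an ideal $\I$ are called \emph{$\I$-positive}, and $\I$ is \emph{tall} if every infinite set has an infinite subset in $\I$. Given an ideal $\I$ on $\Lambda$, a topological space is an \emph{$\I$-space} \cite{Fla} if each sequence $\langle x_a\rangle_{a\in\Lambda}$ of its points converges along some $\I$-positive set. Van der Waerden spaces are obtained from the ideal $\cW$ of sets which do not contain arbitrarily long arithmetic progressions.

For ideals $\I$ on $\Lambda$ and $\J$ on $\Gamma$ we write $\J\leq_K\I$ (the \emph{Kat\v{e}tov order}) if some $f:\Lambda\to\Gamma$ satisfies $f^{-1}[C]\in\I$ for all $C\in\J$. Equivalently, $f$ maps $\I$-positive sets onto $\J$-positive sets. In this case every $\I$-space is a $\J$-space.

\smallskip

The known converses use additional axioms. Kojman and Shelah \cite{KS} obtained from the continuum hypothesis a Mr\'owka space which is van der Waerden. Fla\v{s}kov\'a \cite{Fla} used Martin's axiom to do the same for every $F_\sigma$ ideal. Filip\'ow, Kowitz, Kwela and Tryba \cite{FKKT} discovered that, under the continuum hypothesis, the Kat\v{e}tov order determines the $F_\sigma$ ideals $\I$ for which all Hindman spaces are $\I$-spaces. Filip\'ow, Kowitz and Kwela \cite{FKK} extended this, under the same hypothesis, to many pairs of properties, including those given by two $F_\sigma$ ideals. These results leave open how much of the hierarchy exists in ZFC. We do not know of an earlier ZFC proof that even two tall $F_\sigma$ ideals give different classes of compact Hausdorff spaces.

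\smallskip

In Section~\ref{sec:main} we define the ideals $\I_H$ and prove in ZFC that $\J\not\leq_K\I_H$ holds exactly when there is a Mr\'owka $\I_H$-space which is not a $\J$-space (Theorem~\ref{thm:main}). No definability of $\J$ is needed. In Section~\ref{sec:many} we show that the Kat\v{e}tov order on the ideals $\I_H$ is governed by homomorphisms of hypergraphs. This gives an embedding of $(\cP(\omega),\subseteq)$ into the classes of $\I$-spaces (Theorem~\ref{thm:many}). The main theorem is also a ZFC construction of mad families outside the Kat\v{e}tov cone of a given Borel ideal; see \cite{BGHR} for problems of this type.

We do not obtain a van der Waerden Mr\'owka space in ZFC. For $\cW$, and for all other $F_\sigma$ ideals, we only weaken the continuum hypothesis to $\bb=\sss=\omega_1$ (Corollary~\ref{cor:avoid}).

\smallskip

The tree construction of Section~\ref{sec:tree} goes back to Balcar and Simon \cite{BS} and Shelah \cite{Sh}, and we use it in the form developed in \cite{RS,MRS}. Guzm\'an \cite{Guz} has also combined it with a division into cases to get a ZFC theorem. The new point is the choice of ideals for which the construction can be completed both when $\bb\leq\sss$ and when $\sss\leq\bb$, for two different reasons.

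\section{Mr\'owka spaces from splitting families}
\label{sec:tree}

Let $\cA$ be a \emph{mad family}, that is, an infinite maximal family of infinite subsets of $\omega$ with pairwise finite intersections. Give $\omega\cup\cA$ the topology in which $\omega$ consists of isolated points and the sets $\{A\}\cup(A\setminus n)$ form a base at $A\in\cA$. Its one-point compactification $\Phi(\cA)=\omega\cup\cA\cup\{\infty\}$ is a \emph{Mr\'owka space}. It is compact, Hausdorff and separable.

We use the following standard facts on the bounding, splitting and dominating numbers \cite{Bla}. We have $\bb,\sss\leq\dd\leq\cc$. Both $\bb$ and $\sss$ have uncountable cofinality. The space of irrationals is not a union of fewer than $\dd$ compact sets. Throughout the paper
$$\lambda=\max\{\bb,\sss\}.$$
By a theorem of Kamburelis and W\k{e}glorz \cite{KW}, there are sets $x_\alpha\subseteq\omega$, $\alpha<\lambda$, with the following property: given infinitely many pairwise disjoint nonempty finite subsets of $\omega$, some $x_\alpha$ contains infinitely many of them and is disjoint from infinitely many of them. We fix such sets and put $x_\alpha^1=x_\alpha$ and $x_\alpha^0=\omega\setminus x_\alpha$.

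Every $F_\sigma$ ideal consists of the sets on which some lower semicontinuous submeasure is finite \cite{Maz}. Hence it has the following two properties.
\begin{itemize}
\item[(P)] If $Y_0\supseteq Y_1\supseteq\dots$ are positive, then there is a positive $Y\subseteq Y_0$ with $Y\setminus Y_n$ finite for all $n$.
\item[(B)] Every positive set contains pairwise disjoint nonempty finite sets $F_j$, $j\in\omega$, such that the union of any infinitely many of them is positive.
\end{itemize}
By (P), a positive set has a positive subset which is almost disjoint from countably many given members of the ideal. In particular, a function on a positive set whose fibers belong to the ideal is finite-to-one on a positive subset.

\begin{proposition}\label{prop:top}
Let $\I$ be an ideal on $\Lambda$ and $\J$ an ideal on $\omega$.
\begin{enumerate}
\item If $\J\leq_K\I$, then every $\I$-space is a $\J$-space.
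\item Let $\I$ be $F_\sigma$ and let $\cA\subseteq\J$ be an almost disjoint family of infinite sets. Suppose that for every $f:\Lambda\to\omega$ with all fibers in $\I$ there is $A\in\cA$ with $f^{-1}[A]\notin\I$. Then $\cA$ is mad, and $\Phi(\cA)$ is an $\I$-space which is not a $\J$-space.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f$ witness $\J\leq_K\I$. If $\langle y_{f(a)}\rangle_{a\in Y}$ converges and $Y\notin\I$, then $\langle y_n\rangle_{n\in f[Y]}$ converges and $f[Y]\notin\J$.

(2) Applying the assumption to bijections from $\Lambda$ onto infinite subsets of $\omega$, we see that $\cA$ is maximal. It is infinite because $\omega\notin\J$.

Let $y:\Lambda\to\Phi(\cA)$. We may assume that the fibers of $y$ are in $\I$. If $y^{-1}[\cA]\notin\I$, then $y$ is finite-to-one on a positive subset of $y^{-1}[\cA]$, and along this subset it converges to $\infty$. Otherwise $Y=y^{-1}[\cA\cup\{\infty\}]\in\I$. Let $f$ be equal to $0$ on $Y$ and to $y$ elsewhere, and take $A\in\cA$ with $f^{-1}[A]\notin\I$. Then $y$ is finite-to-one on a positive subset of $f^{-1}[A]\setminus Y$, and along this subset it converges to $A$.

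Finally, let $C\subseteq\omega$ be infinite and suppose that $\langle n\rangle_{n\in C}$ converges. Some $A\in\cA$ meets $C$ in an infinite set, so the limit is $A$. Then $C\setminus A$ is finite and $C\in\J$. Thus $\Phi(\cA)$ is not a $\J$-space.
\end{proof}

The next lemma involves an auxiliary ideal $\K$. We will choose it in different ways, according to whether $\lambda=\sss$ or $\lambda=\bb$.

\begin{lemma}\label{lem:tree}
Let $\I\subseteq\K$ be ideals on $\Lambda$, where $\K$ has property \textup{(B)}, and let $\J$ be an ideal on $\omega$. Let $\cF$ be a family of finite-to-one functions from $\K$-positive sets to $\omega$. Suppose that each $f\in\cF$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] Let $\dom f\supseteq Y_0\supseteq Y_1\supseteq\dots$ be $\K$-positive. Let $\cB\subseteq\cP(\Lambda)$ have size less than $\lambda$, and assume that for each $B\in\cB$ there is $n$ with $B\cap Y_n\in\K$. Then there is an $\I$-positive $Z\subseteq\dom f$ such that $f[Z]\in\J$ and $Z\cap B$ is finite for all $B\in\cB$.
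\end{itemize}
Then there is an almost disjoint family $\cA\subseteq\J$ of infinite sets such that for every $f\in\cF$ there is $A\in\cA$ with $f^{-1}[A]\notin\I$.
\end{lemma}

\begin{proof}
We treat the members of $\cF$ one at a time in a recursion of length at most $\cc$, adding at most one set at each step. With each set $A$ we choose a sequence $\sigma_A\in2^{<\lambda}$, different for different sets, such that
\begin{equation}\label{eq:follow}
A\setminus x_\alpha^{\sigma_A(\alpha)}\text{ is finite for every }\alpha\in\dom\sigma_A.
\end{equation}
Consider the step for $f\in\cF$. Fewer than $\cc$ sets have been chosen. We may assume that $f^{-1}[A]\in\I$ for all of them, since otherwise nothing needs to be done.

Let $Y\subseteq\dom f$ be $\K$-positive and take sets $F_j\subseteq Y$ as in (B). As $f$ is finite-to-one, we can pass to a subsequence with pairwise disjoint images. So there is $\alpha<\lambda$ for which both sets $Y\cap f^{-1}[x^i_\alpha]$, $i<2$, are $\K$-positive. Let $\alpha(Y)$ be the least such $\alpha$. Let $\tau(Y)\in2^{\alpha(Y)}$ be the unique sequence with
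$$Y\setminus f^{-1}[x_\beta^{\tau(Y)(\beta)}]\in\K\quad\text{for all }\beta<\alpha(Y).$$
Define sets $Y_s$, $s\in2^{<\omega}$, by $Y_\emptyset=\dom f$ and $Y_{s^\frown i}=Y_s\cap f^{-1}[x^i_{\alpha(Y_s)}]$. Then $\tau(Y_{s^\frown i})$ extends $\tau(Y_s)^\frown i$. Hence the sequences $\tau_z=\bigcup_n\tau(Y_{z\rest n})$, $z\in2^\omega$, are pairwise incomparable. They have length less than $\lambda$, because $\lambda$ has uncountable cofinality. Each $\sigma_A$ extends at most one of them, so we can fix $z$ such that no $\sigma_A$ extends $\tau=\tau_z$.

Let $\cB$ consist of the sets $f^{-1}[x_\alpha^{1-\tau(\alpha)}]$ for $\alpha\in\dom\tau$ and the sets $f^{-1}[A]$ with $\sigma_A\subseteq\tau$. Then $|\cB|<\lambda$, and $(*)$ applies to $\cB$ and the sets $Y_{z\rest n}$. Take the resulting $Z$ and put $A'=f[Z]$ and $\sigma_{A'}=\tau$. The set $A'$ is infinite, belongs to $\J$ and satisfies \eqref{eq:follow}. It is almost disjoint from each earlier $A$ with $\sigma_A\subseteq\tau$. For every other earlier $A$, the sequences $\sigma_A$ and $\tau$ differ at some place, so $A\cap A'$ is finite by \eqref{eq:follow}.
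\end{proof}

\begin{corollary}\label{cor:avoid}
Let $\I$ be an $F_\sigma$ ideal. Suppose that for every $Y\notin\I$ and every $\cB\subseteq\I$ with $|\cB|<\lambda$, some $\I$-positive subset of $Y$ is almost disjoint from all members of $\cB$. Then for every ideal $\J\not\leq_K\I$ there is a Mr\'owka $\I$-space which is not a $\J$-space. If $\bb=\sss=\omega_1$, this applies to every $F_\sigma$ ideal $\I$.
\end{corollary}

\begin{proof}
Put $\K=\I$, and let $\cF$ consist of all finite-to-one functions with $\I$-positive domain and with range in $\J$. To check $(*)$, take $Y$ from (P) and apply the assumption to $\{B\cap Y:B\in\cB\}\subseteq\I$. Let $\cA$ be given by Lemma~\ref{lem:tree}.

If $f:\Lambda\to\omega$ has fibers in $\I$, then there is $C\in\J$ with $f^{-1}[C]\notin\I$, and $f$ is finite-to-one on a positive subset of $f^{-1}[C]$. So $f$ has a restriction in $\cF$, and Proposition~\ref{prop:top}(2) applies. The last assertion follows from (P).
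\end{proof}

\section{New \texorpdfstring{$\I$}{I}-spaces}
\label{sec:main}

We begin with some lemmas on colorings of pairs of binary sequences. Then we define the ideals $\I_H$ and prove the main theorem.

For incomparable $x,y\in2^{\leq\omega}$, let $\Delta(x,y)$ be the first place where they differ. For $d\geq1$ put
$$c_d(x,y)=\Delta(x,y)\bmod d.$$
A closed set $K\subseteq2^\omega$ is \emph{$d$-flat} if some $i<d$ is not a value of $c_d$ on pairs from $K$. A set is \emph{$d$-thin} if it is covered by countably many $d$-flat sets. The case $d=2$ of the following lemma is known; see \cite{GGK}.

\begin{lemma}\label{lem:cover}
The space $2^\omega$ is not covered by fewer than $\dd$ sets which are $d$-thin.
\end{lemma}

\begin{proof}
Identify $2^\omega$ with $(2^\omega)^d$ by sorting the places according to their residues modulo $d$. Call a closed subset of $(2^\omega)^d$ an \emph{$i$-graph} if no two of its points differ only in the $i$th coordinate. Every $d$-flat set is an $i$-graph for some $i<d$. So it suffices to show, by induction on $d$, that fewer than $\dd$ graphs do not cover $(2^\omega)^d$.

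For $d=1$ a graph has at most one point. Let $d>1$, and consider a family of fewer than $\dd$ graphs. Fix a countable dense set $D\subseteq2^\omega$. If $K$ is an $i$-graph from the family with $i<d-1$, and $q\in D$, then $\{x:(x,q)\in K\}$ is an $i$-graph in $(2^\omega)^{d-1}$. By the inductive assumption, some $x$ lies outside all these sets. For each $K$ in the family, $\{y:(x,y)\in K\}$ is now either a compact subset of $2^\omega\setminus D$ or a set with at most one point. Since $2^\omega\setminus D$ is homeomorphic to the irrationals, some $y$ belongs to none of these sets.
\end{proof}

Let $K$ be closed and not $d$-thin. Its \emph{kernel} $K^*$ is obtained by removing all relatively open $d$-thin subsets. The removed part is $d$-thin. Hence $K^*$ is nonempty and closed, and none of its nonempty relatively open subsets is $d$-thin.

\begin{lemma}\label{lem:embed}
Let $K$ be closed and not $d$-thin.
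\begin{enumerate}
\item For every $\gamma:\omega\to d$ there are initial segments $t_s$, $s\in2^{<\omega}$, of points of $K^*$ such that, whenever $s$ and $s'$ are incomparable, $t_s$ and $t_{s'}$ are incomparable and $c_d(t_s,t_{s'})=\gamma(\Delta(s,s'))$.
\item The set $K^*$ is not covered by fewer than $\dd$ sets which are $d$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
No nonempty relatively clopen subset of $K^*$ is $d$-flat. So in the tree of initial segments of points of $K^*$, each node extends to a splitting node whose length has any prescribed residue modulo $d$. Choose splitting nodes $t_s$ recursively, with $|t_s|\equiv\gamma(|s|)\pmod d$ and $t_{s^\frown j}\supseteq t_s{}^\frown j$. This proves (1).

For $\gamma(n)=n\bmod d$, the map $z\mapsto\bigcup_nt_{z\rest n}$ is a continuous injection of $2^\omega$ into $K^*$ which preserves $c_d$. Preimages of $d$-flat sets under this map are $d$-flat, so (2) follows from Lemma~\ref{lem:cover}.
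\end{proof}

For $T\subseteq2^{<\omega}$, let $\lim T$ be the closed set of all $x\in2^\omega$ such that every initial segment of $x$ has an extension in $T$. We call $T$ \emph{$d$-large} if $\lim T$ is not $d$-thin. Finite sets are not $d$-large. Since $\lim(T\cup T')=\lim T\cup\lim T'$, every finite partition of a $d$-large set has a $d$-large piece. If $T$ is $d$-large and $t$ is an initial segment of a point of $(\lim T)^*$, then the extensions of $t$ in $T$ form a $d$-large set. Choosing an extension in $T$ of each $t_s$ from Lemma~\ref{lem:embed}(1), we obtain the following.
\begin{itemize}
\item[(E)] If $T$ is $d$-large, $S\subseteq2^{<\omega}$ is an antichain and $\gamma:\omega\to d$, then there is an injection $e:S\to T$ with $c_d(e(s),e(s'))=\gamma(\Delta(s,s'))$ for all distinct $s,s'\in S$.
\end{itemize}

Let $Q_d$ consist of all $q\in2^{<\omega}$ such that, for some $m\in\omega$,
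$$|q|=2dm+1,\qquad q(2dm)=1,\qquad q(2dj)=0\text{ for all }j<m.$$
This is an antichain, and $\lim Q_d=\{x:x(2dj)=0\text{ for all }j\}$. Writing $z(j)$ at the place $2dj+d+(j\bmod d)$, and zeros elsewhere, embeds $2^\omega$ continuously into $\lim Q_d$ and preserves $c_d$. So $Q_d$ is $d$-large by Lemma~\ref{lem:cover}.

Let $w$ be a finite word whose letters are natural numbers. A \emph{$w$-cube} in $Q_d$ is the range of an injection $e:2^{|w|}\to Q_d$ such that
$$c_d(e(s),e(s'))=w(\Delta(s,s'))\quad\text{for all }s\neq s'.$$
We call $e$ a \emph{parametrization} of the cube, and write $w^m$ for $w$ repeated $m$ times. Cubes have the following properties.
\begin{itemize}
\item[(C1)] A $d$-large subset of $Q_d$ contains a $w$-cube for every $w\in d^{<\omega}$.
\item[(C2)] If $w$ is a subsequence of $v$, then every $v$-cube contains a $w$-cube.
\item[(C3)] If a $w^m$-cube is partitioned into $m$ pieces, then some piece contains a $w$-cube.
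\end{itemize}
Indeed, (C1) follows from (E), and for (C2) we set the unused digits to zero. We prove (C3) by induction on $m$. Fixing the first $|w|$ digits divides the cube into $w^{m-1}$-cubes. If each of them meets the first piece, then one point of that piece from each gives a $w$-cube. Otherwise one of them is covered by the other $m-1$ pieces.

\smallskip

From now on
$$\Lambda=\{(d,q):d\geq1,\ q\in Q_d\}.$$
The sets $\{d\}\times Q_d$ are the \emph{columns} of $\Lambda$, and $A_{(d)}=\{q:(d,q)\in A\}$ for $A\subseteq\Lambda$. By a \emph{hypergraph} we mean a nonempty family $H$ of $r$-element subsets of $\omega$, for some fixed $r\geq1$. For $E\in H$ let $w_E$ be the increasing enumeration of $E$. An \emph{$(E,k)$-cube} is a $w_E^k$-cube. We define
$$\I_H=\{A\subseteq\Lambda:\exists k\geq1\ \forall d\geq k\ \forall E\in H\ (A_{(d)}\text{ contains no $(E,k)$-cube})\}.$$
By (C1)--(C3), $\I_H$ is an ideal. It is $F_\sigma$, since the condition is closed for each $k$. It is tall, since it contains the columns and all sets with at most one point in each column. We will also use the ideal
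$$\K=\{A\subseteq\Lambda:A_{(d)}\text{ is $d$-large for only finitely many }d\}.$$
By (C1), $\I_H\subseteq\K$.

The next lemma is used when $\lambda=\sss$. It is related to the inequality $\sss\leq\operatorname{cov}^*(\ED_{\mathrm{fin}})$ from \cite{HMM}.

\begin{lemma}\label{lem:s}
If $Y\notin\I_H$, $\cB\subseteq\I_H$ and $|\cB|<\sss$, then some $\I_H$-positive $Z\subseteq Y$ is almost disjoint from every member of $\cB$.
\end{lemma}

\begin{proof}
Let $r$ be the size of the members of $H$. Choose $m_1<m_2<\dots$, sets $E_n\in H$ and parametrizations $e_n:2^{rn}\to Y_{(m_n)}$ of $(E_n,n)$-cubes. For $B\in\cB$ and $t\in2^{<\omega}$ put
$$N(B,t)=\{n\geq1:e_n(s)\in B_{(m_n)}\text{ for some }s\in2^{rn}\text{ extending }t\}.$$
There are fewer than $\sss$ such sets, so there is an infinite $X\subseteq\omega\setminus\{0\}$ which is split by none of them. For $B\in\cB$ consider the tree
$$T_B=\{t\in2^{<\omega}:X\setminus N(B,t)\text{ is finite}\}.$$

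We claim that $\lim T_B$ is $r$-thin. Otherwise, for any $k$, property (E) gives pairwise incomparable $t_s\in T_B$, $s\in2^{rk}$, with $\Delta(t_s,t_{s'})\equiv\Delta(s,s')\pmod r$. For all sufficiently large $n\in X$, each $t_s$ has an extension in $2^{rn}$ which $e_n$ maps into $B_{(m_n)}$. These images form an $(E_n,k)$-cube. As $k$ is arbitrary, this contradicts $B\in\I_H$.

Since $|\cB|<\sss\leq\dd$, Lemma~\ref{lem:cover} gives $z\in2^\omega$ outside all the sets $\lim T_B$. Put
$$Z=\{(m_n,e_n(s)):n\in X,\ s\in2^{rn},\ s\supseteq z\rest(r\lfloor n/2\rfloor)\}.$$
For $n\in X$ the set $Z_{(m_n)}$ is an $(E_n,\lceil n/2\rceil)$-cube, so $Z\notin\I_H$. Given $B\in\cB$, take $l$ with $z\rest l\notin T_B$. Since $X$ is not split by $N(B,z\rest l)$, these two sets have finite intersection. Thus $Z_{(m_n)}\cap B_{(m_n)}=\emptyset$ for all sufficiently large $n\in X$, and $Z\cap B$ is finite.
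\end{proof}

When $\lambda=\bb$, we work modulo $\K$ instead.

\begin{lemma}\label{lem:b}
Let $Y_0\supseteq Y_1\supseteq\dots$ be $\K$-positive. Let $\cB\subseteq\cP(\Lambda)$ have size less than $\bb$, and assume that for each $B\in\cB$ there is $n$ with $B\cap Y_n\in\K$. Then there is $e:\Lambda\to Y_0$ which maps $\I_H$-positive sets onto $\I_H$-positive sets and is such that $e^{-1}[B]$ meets only finitely many columns for every $B\in\cB$.
\end{lemma}

\begin{proof}
Choose $1\leq m_1<m_2<\dots$ such that $T_d=(Y_d)_{(m_d)}$ is $m_d$-large. For each $B\in\cB$, the set
$$L_{B,d}=\lim(T_d\cap B_{(m_d)})$$
is $m_d$-thin for all but finitely many $d$. As $|\cB|<\dd$, Lemma~\ref{lem:embed}(2) gives a point $z_d\in(\lim T_d)^*$ outside all those sets $L_{B,d}$, $B\in\cB$, which are $m_d$-thin.

For every $B\in\cB$ there is therefore $l_B\in\omega^\omega$ such that, for all but finitely many $d$, no element of $T_d\cap B_{(m_d)}$ extends $z_d\rest l_B(d)$. Let $l\in\omega^\omega$ eventually dominate all the $l_B$, and put
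$$T_d'=\{q\in T_d:q\supseteq z_d\rest l(d)\}.$$
Each $B\in\cB$ meets only finitely many of the sets $\{m_d\}\times T'_d$.

The set $T'_d$ is $m_d$-large and $m_d\geq d$. So (E) gives an injection $e_d:Q_d\to T'_d$ with $c_{m_d}(e_d(q),e_d(q'))=c_d(q,q')$. Put $e(d,q)=(m_d,e_d(q))$. This map sends each $(E,k)$-cube in column $d$ onto an $(E,k)$-cube in column $m_d$, so it preserves $\I_H$-positivity.
\end{proof}

We can now prove the main result. It is a theorem of ZFC.

\begin{theorem}\label{thm:main}
For every hypergraph $H$ and every ideal $\J$, the following conditions are equivalent.
\begin{enumerate}
\item $\J\not\leq_K\I_H$.
\item There is a Mr\'owka $\I_H$-space which is not a $\J$-space.
\item There is an $\I_H$-space which is not a $\J$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is Proposition~\ref{prop:top}(1). Assume (1), with $\J$ an ideal on $\omega$. If $\lambda=\sss$, then (2) follows from Lemma~\ref{lem:s} and Corollary~\ref{cor:avoid}. So suppose that $\lambda=\bb$. We will apply Lemma~\ref{lem:tree} to $\I_H\subseteq\K$ and the family $\cF$ of all finite-to-one functions from $\K$-positive sets to $\omega$.

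First, $\K$ has property (B). Given $Y\notin\K$, choose recursively pairwise disjoint nonempty finite sets $F_j\subseteq Y$ such that, for all $d\leq j$ and $x\in\lim Y_{(d)}$, the set $(F_j)_{(d)}$ contains an extension of $x\rest j$. This is possible because each such $x\rest j$ has infinitely many extensions in $Y_{(d)}$. If $Y'$ is the union of infinitely many $F_j$, then $\lim Y'_{(d)}=\lim Y_{(d)}$ for all $d$, so $Y'\notin\K$.

Next we check $(*)$. Given $f$, $Y_n$ and $\cB$, take $e$ from Lemma~\ref{lem:b}. By (1), there is $C\in\J$ with $(f\circ e)^{-1}[C]\notin\I_H$. Taking one suitable cube from each of infinitely many columns, we get an $\I_H$-positive $Z'\subseteq(f\circ e)^{-1}[C]$ which meets each column in a finite set. Then $Z=e[Z']$ is $\I_H$-positive, $f[Z]\subseteq C$, and $Z\cap B$ is finite for all $B\in\cB$.

Let $\cA\subseteq\J$ be given by Lemma~\ref{lem:tree}. It is maximal, because $\cF$ contains all injections of $\Lambda$ into $\omega$. It remains to check the assumption of Proposition~\ref{prop:top}(2). Let $f:\Lambda\to\omega$ have fibers in $\I_H$. Let $D$ be the set of those $d$ for which no set $(f^{-1}[\{v\}])_{(d)}$, $v\in\omega$, is $d$-large. We have two cases.

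\emph{Case 1.} The set $D$ is infinite. List in order type $\omega$ all pairs $(d,t)$ where $d\in D$ and $t$ is an initial segment of a point of $(\lim Q_d)^*$. For each pair in turn, choose $q\in Q_d$ extending $t$ such that $f(d,q)$ differs from the finitely many values obtained before. We can do so because the extensions of $t$ in $Q_d$ form a $d$-large set and $d\in D$. The chosen points form a set $Y$ with $\lim Y_{(d)}\supseteq(\lim Q_d)^*$ for all $d\in D$, and $f$ is injective on $Y$. Thus $f\rest Y\in\cF$, and $f^{-1}[A]\notin\I_H$ for some $A\in\cA$.

\emph{Case 2.} The set $D$ is finite. For $d\notin D$ choose $v_d$ such that $(f^{-1}[\{v_d\}])_{(d)}$ is $d$-large. The fibers of $f$ belong to $\K$, so each number occurs as $v_d$ only finitely many times. By maximality, some $A\in\cA$ contains infinitely many of the numbers $v_d$. Then $f^{-1}[A]\notin\K$, and hence $f^{-1}[A]\notin\I_H$.
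\end{proof}

\section{Continuum many classes of \texorpdfstring{$\I$}{I}-spaces}
\label{sec:many}

To apply Theorem~\ref{thm:main}, we compute the Kat\v{e}tov order between the ideals $\I_H$. This requires a Ramsey property of cubes.

\begin{lemma}\label{lem:ramsey}
Let $T\subseteq Q_d$ be $d$-large, let $\chi:[T]^2\to m$ with $m\in\omega$, and let $w\in d^{<\omega}$. Then there are a $w$-cube $F\subseteq T$ and a function $\psi:d\to m$ such that $\chi=\psi\circ c_d$ on $[F]^2$.
\end{lemma}

\begin{proof}
Call a cube \emph{canonical} if it has a parametrization $e$ such that $\chi(\{e(s),e(s')\})$ depends only on the longest common initial segment of $s$ and $s'$. We first show, by induction on $|u|$, that for every $u\in d^{<\omega}$ there is $v\in d^{<\omega}$ such that each $v$-cube in $T$ contains a canonical $u$-cube.

The empty word is trivial. Let $u=i^\frown u'$, and let $v'$ work for $u'$. Put $p=(v')^m$, $N=m^{2^{|p|}}$ and $v=i^\frown p^N$. A $v$-cube consists of two $p^N$-cubes, and $c_d$ has value $i$ on all pairs with one point in each. Take a $p$-cube $L$ in the first one. Partition the second one into $N$ pieces, according to the $\chi$-colors which a point forms with the points of $L$. By (C3) and (C2), one piece contains a $v'$-cube $R$. Now each point of $L$ forms a single color with all points of $R$. By (C3), there is a $v'$-cube $L'\subseteq L$ on which this color is constant. The union of canonical $u'$-cubes in $L'$ and in $R$ is a canonical $u$-cube.

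By (C1), for every $n$ the set $T$ thus contains a canonical cube for the word $\langle j\bmod d:j<n\rangle$. Its parametrization $e_n$ induces a coloring $\chi_n:2^{<n}\to m$. By compactness, there is $\chi_\infty:2^{<\omega}\to m$ such that each of its finite restrictions agrees with infinitely many $\chi_n$.

If a set of nodes is dense above some node and is partitioned into finitely many pieces, then one piece is dense above a longer node. Applying this $d$ times, we find $t\in2^{<\omega}$ and $\psi:d\to m$ such that each of the sets
$$D_i=\{t':|t'|\equiv i\ (\mathrm{mod}\ d),\ \chi_\infty(t')=\psi(i)\},\qquad i<d,$$
is dense above $t$. Choose extensions $t_s$ of $t$, for $s\in2^{\leq|w|}$, such that $t_s\in D_{w(|s|)}$ and $t_{s^\frown j}\supseteq t_s{}^\frown j$ whenever $|s|<|w|$. Take $n$ greater than all $|t_s|$ such that $\chi_n$ agrees with $\chi_\infty$ on these nodes. For $s\in2^{|w|}$, extend $t_s$ to length $n$ and apply $e_n$. The resulting points form the required cube.
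\end{proof}

For hypergraphs $H$ and $H'$, we write $H\to H'$ if for every $d$ there is $\psi:d\to\omega$ such that $\psi[E]$ contains a member of $H'$ whenever $E\in H$ and $E\subseteq d$. For graphs, this says that every finite subgraph of $H$ has a homomorphism into $H'$.

\begin{proposition}\label{prop:hom}
$\I_{H'}\leq_K\I_H$ if and only if $H\to H'$.
\end{proposition}

\begin{proof}
Suppose that $H\to H'$, and let $r'$ be the size of the members of $H'$. For each $d$ take a witness $\psi_d$ and a number $d'\geq d$ greater than all its values. By (E), there is an injection $e_d:Q_d\to Q_{d'}$ with $c_{d'}(e_d(q),e_d(q'))=\psi_d(c_d(q,q'))$. By (C2), the image of an $(E,r'k)$-cube with $E\in H$ contains an $(E',k)$-cube for some $E'\in H'$. Hence $(d,q)\mapsto(d',e_d(q))$ witnesses $\I_{H'}\leq_K\I_H$.

Now suppose that $H\to H'$ fails at $d_0$. In particular, some member of $H$ is contained in $d_0$. Given $f:\Lambda\to\Lambda$, we look for $Z\notin\I_H$ with $f[Z]\in\I_{H'}$. Put
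$$T_{d,m}=\{q\in Q_d:f(d,q)\text{ lies in column }m\}.$$
If for some $m$ the set $T_{d,m}$ is $d$-large for infinitely many $d$, then the preimage of column $m$ can serve as $Z$. Assume that this is not the case.

We claim that for all $k,M\geq1$ there are $d\geq k$, $E\in H$ and an $(E,k)$-cube $F\subseteq Q_d$ such that $f[\{d\}\times F]$ lies in columns greater than $M$ and contains, in each column, no $(E',1)$-cube with $E'\in H'$. Take $d\geq\max\{k,d_0\}$ such that no $T_{d,m}$ with $m\leq M$ is $d$-large. We have two cases.

\emph{Case 1.} Some $T_{d,m}$ is $d$-large. Then $m>M$. Color a pair from $T_{d,m}$ by the value of $c_m$ on its image, or by $0$ if the image is a single point. Lemma~\ref{lem:ramsey}, for $w=\langle0,\dots,d_0-1\rangle^k$, gives a $w$-cube and a function $\psi$. By the choice of $d_0$, there is $E\in H$ with $E\subseteq d_0$ such that $\psi[E]$ contains no member of $H'$. By (C2), the $w$-cube contains an $(E,k)$-cube $F$. All values of $c_m$ on the image of $F$ lie in $\psi[E]$, whereas an $(E',1)$-cube uses every color in $E'$. So $F$ is as required.

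\emph{Case 2.} No $T_{d,m}$ is $d$-large. Take $E\in H$ with $E\subseteq d_0$, and apply Lemma~\ref{lem:embed}(1) to $\lim Q_d$ and a function $\gamma$ extending $w_E^k$. For each $s\in2^{k|E|}$, the extensions of $t_s$ in $Q_d$ form a $d$-large set, which therefore meets infinitely many sets $T_{d,m}$. So we can choose one extension of each such $t_s$ in such a way that their images lie in pairwise distinct columns greater than $M$. These extensions form the required cube.

Apply the claim successively for $k=1,2,\dots$, each time taking $M$ greater than all columns met by the previous images. The union $Z$ of the sets $\{d\}\times F$ so obtained is $\I_H$-positive. No column of $f[Z]$ contains an $(E',1)$-cube with $E'\in H'$, so $f[Z]\in\I_{H'}$.
\end{proof}

\begin{theorem}\label{thm:many}
There are tall $F_\sigma$ ideals $\I_S$, $S\subseteq\omega$, with the following properties.
\begin{enumerate}
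\item If $S\subseteq S'$, then every $\I_S$-space is an $\I_{S'}$-space.
\item If $S\not\subseteq S'$, then there is a Mr\'owka $\I_S$-space which is not an $\I_{S'}$-space.
\end{enumerate}
In particular, among the classes of compact Hausdorff $\I$-spaces, for tall $F_\sigma$ ideals $\I$, there are $\cc$ pairwise incomparable ones, a chain ordered like the reals, and a copy of every countable partial order.
\end{theorem}

\begin{proof}
By Erd\H{o}s's theorem \cite{Erd}, there are finite graphs with arbitrarily large girth and chromatic number. So we can choose finite connected graphs $G_i$, $i\in\omega$, with strictly increasing chromatic numbers, all at least $3$, such that the girth of $G_j$ exceeds the number of vertices of $G_i$ whenever $i<j$. Let $i<j$. There is no homomorphism from $G_j$ to $G_i$, because of the chromatic numbers. There is none from $G_i$ to $G_j$, because its image would be a forest.

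Place the graphs $G_i$ on pairwise disjoint subsets of $\omega\setminus2$. Let $H_S$ consist of $\{0,1\}$ and the edges of the graphs $G_i$ with $i\in S$. Since the $G_i$ are connected and not bipartite, $H_S\to H_{S'}$ holds exactly when $S\subseteq S'$. Put $\I_S=\I_{H_S}$. Then (1) and (2) follow from Proposition~\ref{prop:hom} and Theorem~\ref{thm:main}. The orders listed in the last sentence all embed into $(\cP(\omega),\subseteq)$.
\end{proof}

The \emph{eventually different ideal} $\ED$ consists of the sets $A\subseteq\omega\times\omega$ for which there is $k$ such that all but finitely many vertical sections of $A$ have at most $k$ points.

\begin{corollary}\label{cor:ED}
For every ideal $\J$, there is a Mr\'owka $\ED$-space which is not a $\J$-space if and only if $\J\not\leq_K\ED$. Moreover, there is a mad family such that the ideal it generates is not Kat\v{e}tov below $\ED$.
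\end{corollary}

\begin{proof}
Let $H=\{\{0\}\}$. A bijection $\Lambda\to\omega\times\omega$ which maps columns onto columns witnesses $\ED\leq_K\I_H$. By (E), each $Q_d$ has an infinite subset on which $c_d$ is constantly $0$, and any $2^k$ points of this subset form a $(\{0\},k)$-cube. Mapping the columns of $\omega\times\omega$ injectively into these subsets witnesses $\I_H\leq_K\ED$. So the first assertion follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:top}(1).

By Proposition~\ref{prop:hom}, $\I_{\{\{0,1\}\}}\not\leq_K\I_H$. Hence there is a Mr\'owka $\ED$-space $\Phi(\cA)$. Every $f:\omega\times\omega\to\omega$ converges in $\Phi(\cA)$ along some $Y\notin\ED$. By maximality of $\cA$, the set $f[Y]$ is then finite or almost contained in a member of $\cA$. So $f$ does not witness that the ideal generated by $\cA$ and the finite sets is below $\ED$.
\end{proof}

\begin{example}
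Every van der Waerden space is an $\I_H$-space for every $H$, because $\I_H\leq_K\cW$. To see this, fix $E\in H$ and put $r=|E|$. Choose parametrizations $e_n:2^{rn}\to Q_{d_n}$ of $(E,n)$-cubes, with $d_1<d_2<\dots$. Send $a\in[2^n,2^{n+1})$ to $(d_n,e_n(s_a))$, where $s_a$ lists the first $rn$ binary digits of $a$, starting from the least significant one. Send $0$ and $1$ anywhere.

A set outside $\cW$ contains arbitrarily long progressions $\{a+jb:j<2^l\}$, each lying in a single interval $[2^n,2^{n+1})$. For such a progression we have $\Delta(s_{a+jb},s_{a+j'b})=\nu(b)+\nu(j-j')$, where $\nu$ is the $2$-adic valuation. So its image is a cube for $l$ consecutive letters of $w_E^n$, and it contains an $(E,k)$-cube once $l\geq r(k+1)$.

Consequently, the spaces in Theorem~\ref{thm:many}(2) are not van der Waerden. They are not Hindman either, since no Mr\'owka space is \cite[Proposition~1.1]{FKKT}.
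\end{example}

\begin{thebibliography}{99}

\bibitem{BS} B.~Balcar and P.~Simon, \emph{Disjoint refinement}, Handbook of Boolean Algebras, Vol.~2, North-Holland, 1989.

\bibitem{Bla} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010.

\bibitem{BGHR} J.~Brendle, O.~Guzm\'an, M.~Hru\v{s}\'ak and D.~Raghavan, \emph{Combinatorial properties of MAD families}, arXiv:2206.14936.

\bibitem{Erd} P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959).

\bibitem{FKK} R.~Filip\'ow, K.~Kowitz and A.~Kwela, \emph{A unified approach to Hindman, Ramsey and van der Waerden spaces}, arXiv:2307.06907.

\bibitem{FKKT} R.~Filip\'ow, K.~Kowitz, A.~Kwela and J.~Tryba, \emph{New Hindman spaces}, Proc. Amer. Math. Soc. \textbf{150} (2022), arXiv:2308.14396.

\bibitem{Fla} J.~Fla\v{s}kov\'a, \emph{Ideals and sequentially compact spaces}, Topology Proc. \textbf{33} (2009).

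\bibitem{GGK} S.~Geschke, M.~Goldstern and M.~Kojman, \emph{Continuous Ramsey theory on Polish spaces and covering the plane by functions}, J. Math. Log. \textbf{4} (2004).

\bibitem{Guz} O.~Guzm\'an, \emph{There is a $+$-Ramsey MAD family}, Israel J. Math. \textbf{229} (2019).

\bibitem{HMM} M.~Hru\v{s}\'ak, D.~Meza-Alc\'antara and H.~Minami, \emph{Pair-splitting, pair-reaping and cardinal invariants of $F_\sigma$ ideals}, J. Symbolic Logic \textbf{75} (2010).

\bibitem{KW} A.~Kamburelis and B.~W\k{e}glorz, \emph{Splittings}, Arch. Math. Logic \textbf{35} (1996).

\bibitem{KojW} M.~Kojman, \emph{Van der Waerden spaces}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem{KojH} M.~Kojman, \emph{Hindman spaces}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem{KS} M.~Kojman and S.~Shelah, \emph{Van der Waerden spaces and Hindman spaces are not the same}, Proc. Amer. Math. Soc. \textbf{131} (2003).

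\bibitem{Maz} K.~Mazur, \emph{$F_\sigma$-ideals and $\omega_1\omega_1^*$-gaps in the Boolean algebras $P(\omega)/I$}, Fund. Math. \textbf{138} (1991).

\bibitem{MRS} H.~Mildenberger, D.~Raghavan and J.~Stepr\=ans, \emph{Splitting families and complete separability}, Canad. Math. Bull. \textbf{57} (2014).

\bibitem{RS} D.~Raghavan and J.~Stepr\=ans, \emph{On weakly tight families}, Canad. J. Math. \textbf{64} (2012).

\bibitem{Sh} S.~Shelah, \emph{MAD saturated families and SANE player}, Canad. J. Math. \textbf{63} (2011).

\end{thebibliography}

\end{document}
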